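\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Analytic smoothing, sharp decay, and backward uniqueness for a degenerate evolution equation,
with application to large-amplitude Boltzmann layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nazarov and Zumbrun showed that bounded half-line solutions of the degenerate equation $(Ax)'=-x+\cG(x)$,
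with $D\cG$ small, are smooth and decay exponentially. We replace smallness by a G\aa rding inequality,
and prove that every $L^2_{loc}$ solution on any interval is smooth, and is Gevrey or analytic whenever $\cG$ is.
In their setting we also obtain the optimal decay rate. We then settle their questions on backward uniqueness:
it holds for analytic $\cG$, and fails for a $\cG$ of arbitrarily small Lipschitz norm lying in every Gevrey class
of order $s>1$. As an application, hard-sphere Boltzmann shock and boundary layers of arbitrary amplitude, bounded in a
Maxwellian-weighted $L^2$ space, are analytic in the space variable and are determined by their value at one interior point.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns regularity, decay, and uniqueness for the equation
\begin{equation}\label{maineq}
(d/dt)(Ax)=-x+\cG(x)=:-F(x).
\end{equation}
The unknown takes values in a real separable Hilbert space $\bH$, and $A$ is a bounded self-adjoint operator,
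which may be indefinite and need not be invertible. As in \cite{NZ}, a \emph{weak solution} on an open interval $I$
is a function $x\in L^2_{loc}(I,\bH)$ with $Ax\in H^1_{loc}(I,\bH)$ that satisfies \eqref{maineq} almost everywhere.

The strongest regularity result for \eqref{maineq} known to us is due to Nazarov and Zumbrun
\cite[Theorem 1.1]{NZ}. They assume that $\cG(0)=0$, that all derivatives of $\cG$ are bounded, and that
$\sup\|D\cG\|\le\gamma<1$. They prove that every weak solution in $L^\infty(0,+\infty)$ is smooth, with
$|x^{(k)}(t)|\le C_k\min(t,1)^{-k}e^{-ct}$ for some $c>0$. The growth of $C_k$ in $k$ is not estimated, and
the condition on $D\cG$ restricts applications to a neighborhood of an equilibrium.

We work under weaker hypotheses. Let $\Omega\subset\bH$ be closed and convex, and let $\cG$ be $C^\infty$ near $\Omega$.
We assume that there are constants $0<\delta\le K$ and $\Lambda\ge0$, and a logarithmically convex
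sequence $(m_k)_{k\ge 0}$ with $m_0=m_1=1$, such that for all $u\in\Omega$,
\begin{align}
\jap{DF(u)h,h}&\ge\delta|h|^2-\Lambda|Ah|^2 &&\text{for all } h\in\bH,\tag{H1}\label{H1}\\
\|D^kF(u)\|&\le K^k\,k!\,m_k &&\text{for all } k\ge1.\tag{H2}\label{H2}
\end{align}
The choice $m_k\equiv1$ is the \emph{analytic} case, and $m_k=(k!)^{s-1}$ is the \emph{Gevrey} case of order $s$.

\begin{remark}\label{r:NZ}
The assumptions of \cite{NZ} imply \eqref{H1} with $\Omega=\bH$, $\delta=1-\gamma$, and $\Lambda=0$.
They also imply \eqref{H2}. Take $K=1+\gamma$, and define $m_2,m_3,\dots$ successively as the smallest numbers
compatible with \eqref{H2} and logarithmic convexity. Then $m_k$ depends only on the bounds for the first $k$
derivatives of $\cG$.
\end{remark}

\begin{remark}
One cannot allow $\delta=0$. Regard complex $\ell^2$ as a real space, and let $A=\mathrm{diag}(1/j)$ and $F(u)=iu$.
Then $x_j(t)=j^{-1}e^{-ijt}$ defines a bounded weak solution that is not in $H^1_{loc}$.
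\end{remark}

Our main theorem has a local part and a global part.

\begin{theorem}\label{mainthm}
Assume \eqref{H1}--\eqref{H2}, and let $x$ be a weak solution of \eqref{maineq} on an open interval $I$,
with values in $\Omega$.

\smallskip
{\rm (a)} The solution is $C^\infty$ on $I$. If $[t-\ell,t+\ell]\subset I$, with $\ell>0$ and $8\Lambda K^2\ell^2\le\delta$, then
\begin{equation}\label{locest}
|x^{(k)}(t)|\le E\,C^k\,k!\,m_{k+1}\,\ell^{-k}\quad(k\ge1),
\qquad\text{where } E^2:=\frac1\ell\int_{t-\ell}^{t+\ell}|F(x)|^2 .
\end{equation}
Here $C$ depends only on $\delta$, $K$, $m_2$, and an upper bound for $E$.
In particular, $x$ is analytic in the analytic case, and Gevrey of order $s$ in the Gevrey case of order $s$.

\smallskip
{\rm (b)} Suppose also that $I=(0,+\infty)$, $\Lambda=0$, $0\in\Omega$, and $\cG(0)=0$. Let $a_\pm>0$ satisfy
$-a_-\le A\le a_+$, and set $\delta_0:=\inf_{|h|=1}\jap{DF(0)h,h}\ge\delta$.
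Then either $\liminf_{t\to+\infty}e^{-\delta t/a_-}|x(t)|>0$, or there is $C$ such that
\begin{equation}\label{globest}
|x^{(k)}(t)|\le C^{k+1}\,k!\,m_{k+1}\,\min(t,1)^{-k}\,e^{-\delta_0t/a_+}
\end{equation}
for all $k\ge0$ and $t\ge1$. If $x\in L^\infty(0,+\infty)$, then \eqref{globest} holds for all $k\geq 0$ and $t>0$, with $C$
depending only on $\delta$, $K$, $m_2$, $a_+$, and $\|x\|_{L^\infty}$.
\end{theorem}

By Remark \ref{r:NZ}, Theorem \ref{mainthm} contains \cite[Theorem 1.1]{NZ}. Part (a) requires no boundedness,
no equilibrium, and no information about $x$ at infinity. The factor $k!\,t^{-k}$ and both exponential rates in
part (b) are optimal (Remark \ref{r:sharp}).

\begin{remark}
In the kinetic case $\cG(x)=B(x,x)$, with $B$ bounded and bilinear, take $\Omega$ to be a small ball about $0$.
Then $m_k\equiv1$ and $\delta_0=1$, so small solutions are analytic and decay at the linear rate $1/a_+$.
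The proof in \cite{NZ} gives the rate $1/(2\|A\|)$. For solutions on the $H^1$ stable manifold of Pogan and Zumbrun,
every rate strictly below $1/\|A\|$ was known \cite{PZ1,Z}.
\end{remark}

It is asked in \cite[Section 5]{NZ} whether two bounded solutions that agree for large $t$ must agree for all $t>0$,
and whether this can fail for a nonlinearity of small Lipschitz norm. Our second theorem answers both questions.
On the Gevrey scale, backward uniqueness holds in general exactly when $s=1$.

\begin{theorem}\label{uniqthm}
{\rm (a)} Assume \eqref{H1}--\eqref{H2} with $\sum_{k\ge1}m_k/(k\,m_{k+1})=+\infty$, as in the analytic case.
If $x_1,x_2$ are weak solutions on $I$ with values in $\Omega$, and $Ax_1(t_0)=Ax_2(t_0)$ for some $t_0\in I$,
then $x_1\equiv x_2$.

\smallskip
{\rm (b)} For every $\eps>0$ there are a space $\bH$, a compact one-to-one operator $A\geq 0$, and a map $\cG$ with
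$$
\cG(0)=0,\qquad \sup_{\bH}\|D\cG\|\le\eps,\qquad
\sup_{\bH}\|D^k\cG\|\le C_s^k(k!)^s\quad\text{for all } s>1,\ k\ge1,
$$
such that \eqref{maineq} has two distinct weak solutions on $(0,+\infty)$, bounded by $\eps$, that agree on $[1,+\infty)$.
\end{theorem}

The main gain from allowing $\Lambda>0$ is for Boltzmann's equation. The results of \cite{NZ} give smoothness of the
\emph{tail} of a shock or boundary layer. Higher regularity of a whole profile was known at small amplitude
\cite{MZ,PZ2}, and its extension to large amplitude was posed as a problem in \cite[Section 1.4]{PZ1}.
We show that the hard-sphere collision operator satisfies \eqref{H1} far from equilibrium. It follows that the whole
profile is analytic, whatever its amplitude (Theorem \ref{boltzthm}).

Several ingredients come from earlier work. The use of difference quotients and of the indefinite Lyapunov function
$\jap{Ax,x}$ is from \cite{NZ}, and Lemma \ref{l:key}(i) is a local version of the $L^2$ resolvent estimate of \cite{PZ1,Z}.
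Weighting the $k$th derivative by the $k$th power of a fixed cutoff is a device of K.~Kato \cite{Ka} for elliptic equations;
see \cite{Fr} for the classical ultradifferentiable theory. The counterexample follows the scheme of Pli\'s
\cite{P1,P2} and Miller \cite{Mi}, in which a solution is passed through a sequence of ever faster modes.

Section \ref{s:smooth} contains the proof of Theorem \ref{mainthm}, and Section \ref{s:unique} that of Theorem \ref{uniqthm}.
Boltzmann's equation is treated in Section \ref{s:boltz}, and some remaining questions are listed in Section \ref{s:disc}.
An estimate on the collision operator, independent of the rest of the paper, is proved in the appendix.

\section{Proof of the main theorem}\label{s:smooth}

We first prove a linear estimate. For a function of $t$ with values in vectors or operators, $\|\cdot\|_2$ denotes
the $L^2$ norm on the interval under consideration.

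\begin{lemma}\label{l:key}
Let $8\Lambda K^2\le\delta\le K$, and let $J\subset(-1,1)$ be an open interval. Let $L$ be a strongly measurable operator-valued
function on $J$ such that, almost everywhere,
\begin{equation}\label{adm}
\|L(t)\|\le K,\qquad \jap{L(t)h,h}\ge\delta|h|^2-\Lambda|Ah|^2\quad\text{for all }h\in\bH.
\end{equation}
Let $y\in L^2(J)$ have compact support, with $Ay\in H^1(J)$, and put $f=(Ay)'+Ly$. Then:

{\rm (i)} $\|y\|_2\le 2\delta^{-1}\|f\|_2$.

{\rm (ii)} If $y$, $f$, and $L$ belong to $H^1(J)$, then
$\|y'\|_2\le 4\delta^{-1}\|f'\|_2+8\delta^{-3}\|L'\|_2^2\,\|f\|_2$.
\end{lemma}

\begin{proof}
We have $\int\jap{(Ay)',y}=0$. For smooth $y$ this follows from the symmetry of $A$, and for general $y$ by mollification.
Hence $\delta\|y\|_2^2\le\|f\|_2\|y\|_2+\Lambda\|Ay\|_2^2$. By Poincar\'e's inequality,
$\|Ay\|_2\le\|(Ay)'\|_2\le\|f\|_2+K\|y\|_2$. Therefore
$$
\delta\|y\|_2^2\le \tfrac\delta4\|y\|_2^2+\delta^{-1}\|f\|_2^2+2\Lambda\|f\|_2^2+2\Lambda K^2\|y\|_2^2
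\le\tfrac\delta2\|y\|_2^2+2\delta^{-1}\|f\|_2^2,
$$
which gives (i).

In case (ii), $Ay'=f-Ly\in H^1$ and $(Ay')'+Ly'=f'-L'y$. Apply (i) to $y'$, and use
$\|y\|_{L^\infty}^2\le\|y\|_2\|y'\|_2$, to get
$$
\|y'\|_2\le2\delta^{-1}\big(\|f'\|_2+\|L'\|_2\|y\|_{L^\infty}\big)
\le2\delta^{-1}\|f'\|_2+\tfrac12\|y'\|_2+2\delta^{-2}\|L'\|_2^2\|y\|_2 .
$$
Absorbing the middle term and using (i) for $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Steps 1--4 prove part (a), and steps 5--6 prove part (b).
For part (a), replace $x$ by $x(t+\ell\,\cdot)$. This replaces $A$ by $A/\ell$ and $\Lambda$ by $\Lambda\ell^2$.
So we may assume that $t=0$, $\ell=1$, $8\Lambda K^2\le\delta$, and $E=\|F(x)\|_{L^2(-1,1)}$.
None of the constants below depends on $A$.

\medskip
1. (\emph{Proof that $x\in H^1_{loc}$}). For small $\tau>0$ put
$$
v=\frac{x(\cdot+\tau)-x}{\tau},\qquad L_\tau=\int_0^1DF\big((1-\theta)x+\theta x(\cdot+\tau)\big)\,d\theta .
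$$
Since $\Omega$ is convex, $L_\tau$ satisfies \eqref{adm}. By \eqref{maineq},
\begin{equation}\label{veq}
(Av)'+L_\tau v=0,\qquad Av(t)=-\frac1\tau\int_t^{t+\tau}F(x).
\end{equation}
Let $\phi\in C_c^\infty(-1,1)$. Then $(A\phi v)'+L_\tau\phi v=\phi'Av$, so Lemma \ref{l:key}(i) gives
$\|\phi v\|_2\le2\delta^{-1}\|\phi'\|_{L^\infty}E$ for all small $\tau$.
Bounded difference quotients yield a weak derivative with the same bound. Thus $x\in H^1_{loc}(-1,1)$, and
\begin{equation}\label{H1bd}
\|x'\|_{L^2(J)}\le C\delta^{-1}E,\qquad J:=(-\tfrac12,\tfrac12),
\end{equation}
with an absolute constant $C$. The continuous representative of $x$ takes all its values in the closed set $\Omega$.

\medskip
2. (\emph{Proof that $x\in C^\infty$}). Suppose that $x\in H^n_{loc}$ for some $n\ge1$. Then $v\in H^n_{loc}$ for each $\tau$.
By the chain rule, \eqref{H2}, the embedding $H^1\subset L^\infty$, and \eqref{veq}, both $L_\tau$ and $Av$ are bounded in
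$H^n_{loc}$ uniformly as $\tau\to0^+$. We show by induction on $j\le n$ that $v$ is uniformly bounded in $H^j_{loc}$.

The case $j=0$ is step 1. The case $j=1$ is Lemma \ref{l:key}(ii), with $y=\phi v$ and $f=\phi'Av$.
For $2\le j\le n$, differentiate \eqref{veq} $j$ times to obtain
$$
(A\phi v^{(j)})'+L_\tau\phi v^{(j)}=\phi'(Av)^{(j)}-\phi\sum_{i=1}^j\binom ji L_\tau^{(i)}v^{(j-i)}.
$$
The right side is uniformly bounded in $L^2$. Indeed, for $i=1$ we have bounds on $L_\tau'$ in $L^\infty_{loc}$, since $n\ge2$,
and on $v^{(j-1)}$ in $L^2_{loc}$. For $i\ge2$ we have bounds on $L_\tau^{(i)}$ in $L^2_{loc}$ and on $v^{(j-i)}$ in $L^\infty_{loc}$.
Lemma \ref{l:key}(i) now bounds $\phi v^{(j)}$ in $L^2$.

The case $j=n$ gives $x\in H^{n+1}_{loc}$. Hence $x\in C^\infty(-1,1)$.

\medskip
3. (\emph{A recursion for weighted derivatives}). Fix $\phi\in C_c^\infty(J)$ with $\phi(0)=1$, and set
$$
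y_k=\frac{\phi^k}{k!}\,x^{(k)},\qquad g_k=\frac{\phi^k}{k!}\,\big(F(x)\big)^{(k)},\qquad L=DF(x).
$$
For $k\ge1$, Fa\`a di Bruno's formula reads
\begin{equation}\label{faa}
g_k=\sum_{l=1}^k\frac1{l!}\sum_{\substack{k_1+\dots+k_l=k\\ k_i\ge1}}D^lF(x)(y_{k_1},\dots,y_{k_l})=:Ly_k+r_k,
\end{equation}
where $r_k$ is the sum of the terms with $l\ge2$. Since $Ax^{(j+1)}=-(F(x))^{(j)}$ for all $j\geq 0$, we have
$(Ay_k)'=-g_k-\phi'g_{k-1}$. That is,
\begin{equation}\label{ykeq}
(Ay_k)'+Ly_k=-r_k-\phi'g_{k-1}.
\end{equation}

For $y\in C_c^\infty(J,\bH)$ write $[y]=\|y'\|_2$. This norm dominates both $\|y\|_2$ and $\|y\|_{L^\infty}$.
Let $B\ge1$ denote a large constant depending only on $\delta$, $K$, $m_2$, and an upper bound for $E$.
By \eqref{H1bd} we have $\|L'\|_2\le2K^2m_2\|x'\|_2\le B$ and $[\phi'g_0]\le BE$. Enlarging $B$, we deduce from
\eqref{ykeq} and Lemma \ref{l:key}(ii) that
\begin{equation}\label{rec}
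[y_1]\le BE,\qquad [y_k]\le B\big([r_k]+[g_{k-1}]\big)\quad(k\ge2).
\end{equation}

To estimate the terms of \eqref{faa}, put $\mu_k=m_{k+1}/m_2^k$. This sequence is logarithmically convex with $\mu_0=\mu_1=1$.
Like $(m_k)$, it is therefore nondecreasing. The function $n\mapsto\log\mu_{n+1}$ is convex and vanishes at $0$,
so it is superadditive. Since $(l-1)+\sum_i(k_i-1)=k-1$, this gives $\mu_l\mu_{k_1}\cdots\mu_{k_l}\le\mu_k$.
Set $Z_k=[y_k]/\mu_k$. By the product rule and \eqref{H2}, and enlarging $B$ once more,
\begin{equation}\label{multi}
\begin{aligned}
\frac1{l!}\big[D^lF(x)(y_{k_1},\dots,y_{k_l})\big]
&\le\big((l+1)K^{l+1}m_{l+1}\|x'\|_2+lK^lm_l\big)\prod_{i=1}^l[y_{k_i}]\\
&\le B^l\mu_l\prod_{i=1}^l[y_{k_i}]\le\mu_k\prod_{i=1}^l(BZ_{k_i}).
\end{aligned}
\end{equation}

\medskip
4. (\emph{Proof of \eqref{locest}}). Let $P_n(\zeta)=\sum_{k=1}^nZ_k\zeta^k$, and let $2\le k\le n+1$.
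By \eqref{faa} and \eqref{multi}, $[r_k]/\mu_k$ is at most the coefficient of $\zeta^k$ in $\sum_{l\ge2}(BP_n)^l$.
Likewise $[g_{k-1}]/\mu_k$ is at most the coefficient of $\zeta^k$ in $\zeta\sum_{l\ge1}(BP_n)^l$.
So \eqref{rec} gives
$$
P_{n+1}\le BE\zeta+2B^3P_n^2+2B^2\zeta P_n\qquad\text{whenever }\zeta>0\text{ and }BP_n(\zeta)\le\tfrac12 .
$$
Fix $\zeta=1/(16B^4(1+E))$. We claim that $P_n\le2BE\zeta$ for every $n$. This holds for $n=1$ by \eqref{rec}.
If it holds for $n$, then $BP_n\le1/8$ and
$$
P_{n+1}\le BE\zeta\,\big(1+8B^4E\zeta+4B^2\zeta\big)\le2BE\zeta .
$$
This proves the claim. Consequently $Z_k\le2BE\zeta^{1-k}\le E\zeta^{-k}$, and
$$
|x^{(k)}(0)|=k!\,|y_k(0)|\le k!\,\mu_kZ_k\le E\,\zeta^{-k}\,k!\,m_{k+1}.
$$
Part (a) follows.

\medskip
5. (\emph{Growth or decay}). We return to the original time variable and assume the hypotheses of (b).
Integrating \eqref{H1} and \eqref{H2} along the segment from $0$ to $u\in\Omega$ gives
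$\jap{F(u),u}\ge\delta|u|^2$ and $|F(u)|\le K|u|$. The smooth function $V=\jap{Ax,x}$ thus satisfies
\begin{equation}\label{lyap}
V'=-2\jap{F(x),x}\le-2\delta|x|^2,\qquad -a_-|x|^2\le V\le a_+|x|^2 .
\end{equation}
If $V$ is negative at some time, it stays negative, and $(-V)'\ge(2\delta/a_-)(-V)$ from then on.
Since $|x|^2\ge-V/a_-$, this is the first alternative of (b). It cannot occur if $x$ is bounded.

Otherwise $V\ge0$ everywhere, so that $V'\le-(2\delta/a_+)V$ and $2\delta\int_t^{+\infty}|x|^2\le V(t)$.
For $t\ge1$, apply \eqref{locest} with $\ell=1/4$. Here
$E^2\le2K^2\delta^{-1}V(t-\frac14)\le2K^2\delta^{-1}V(\frac12)$, so
\begin{equation}\label{byV}
|x^{(k)}(t)|\le C^k\,k!\,m_{k+1}\,V(t-\tfrac14)^{1/2}\qquad(k\ge1,\ t\ge1).
\end{equation}
From now on, $C$ depends only on $\delta$, $K$, $m_2$, $a_+$, and an upper bound for $V(\frac12)$.
In particular $x'$ decays exponentially. As $x\in L^2(1,+\infty)$, its limit at infinity is $0$, and
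\begin{equation}\label{zero}
|x(t)|\le\int_t^{+\infty}|x'|\le Ce^{-\delta t/a_+}\qquad(t\ge1).
\end{equation}

\medskip
6. (\emph{The sharp rate}). By Taylor's formula, $|F(u)-DF(0)u|\le K^2m_2|u|^2$ on $\Omega$. Hence
$\jap{F(x),x}\ge\kappa|x|^2$, where $\kappa:=\max(\delta,\ \delta_0-K^2m_2|x|)>0$. It follows that $V'\le-(2\kappa/a_+)V$.
By \eqref{zero}, $\int_1^t\kappa\ge\delta_0(t-1)-C$. Since $\delta_0\le K$, we obtain $V(t)\le Ce^{-2\delta_0t/a_+}$ for $t\ge\frac12$.
Inserting this in \eqref{byV} and in the first inequality of \eqref{zero} proves \eqref{globest} for $t\ge1$.

If $x$ is bounded, then $V(\frac12)\le a_+\|x\|^2_{L^\infty}$. For $0<t<1$, the estimate \eqref{globest} is trivial when $k=0$.
When $k\geq1$ it follows from \eqref{locest} with $\ell=t/2$, for which $E\le\sqrt2K\|x\|_{L^\infty}$.
\end{proof}

\begin{remark}\label{r:sharp}
The scalar equations $a_+x'=-\delta x$ and $-a_-x'=-\delta x$ attain the two rates in part (b).
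Next take $\cG=0$ and $A=\mathrm{diag}(1/j)$ on $\ell^2$, as in the sharpness example of \cite{NZ}.
The solution $x=e^{-jt}e_j$ is bounded by $1$, and $|x^{(k)}(t)|=(k/e)^kt^{-k}$ at $t=k/j$.
By Stirling's formula, the factor $k!\,t^{-k}$ in \eqref{globest} is thus optimal up to a factor $C^{k+1}$.
\end{remark}

\section{Backward uniqueness: analytic vs.\ Gevrey nonlinearities}\label{s:unique}

\subsection{Uniqueness from one point}
We use the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H} in the following form. Let $(b_k)$ be logarithmically convex
with $\sum b_{k-1}/b_k=+\infty$. If a smooth function on an interval satisfies $|f^{(k)}|\le C^{k+1}b_k$ on each compact
subinterval, for some $C$ depending on the subinterval, and $f$ vanishes to infinite order at a point, then $f\equiv0$.

\begin{proof}[Proof of Theorem \ref{uniqthm}(a)]
By Theorem \ref{mainthm}(a), $e=x_1-x_2$ is smooth. It satisfies $Ae'+Le=0$, where $L=\int_0^1DF(x_2+\theta e)\,d\theta$ is smooth
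and obeys \eqref{adm}. Suppose that at $t_0$ we have $Ae^{(k)}=0$ and $e^{(j)}=0$ for $j<k$. For $k=0$ this is the hypothesis.
Differentiating the equation $k$ times gives $Ae^{(k+1)}+Le^{(k)}=0$ at $t_0$. Hence, at $t_0$,
$$
\delta|e^{(k)}|^2\le\jap{Le^{(k)},e^{(k)}}=-\jap{e^{(k+1)},Ae^{(k)}}=0 .
$$
So $e^{(k)}(t_0)=0$, and then $Ae^{(k+1)}(t_0)=0$. By induction, $e$ vanishes to infinite order at $t_0$.
By \eqref{locest}, the Denjoy--Carleman theorem with $b_k=k!\,m_{k+1}$ applies to $\jap{e,h}$ for each $h\in\bH$. Thus $e\equiv0$.
\end{proof}

\subsection{The counterexample}
A construction of Pli\'s type needs each mode to decay more slowly than its predecessor when it takes over, and faster
than its successor when it is handed on. For self-adjoint parabolic problems this is arranged by oscillating
coefficients, which cannot be Lipschitz in time; see \cite{DP}. We obtain the change of rate from a \emph{constant} nilpotent term.
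A long Jordan block has solutions that behave like $t^ne^{-\lambda t}$, and their decay rate $\lambda-n/t$ increases with $t$.
Time dependence is then needed only in exponentially small coupling terms.

Call a function \emph{Gevrey of all orders} if, for every $s>1$, its $k$th derivatives are uniformly bounded by
$C_s^{k+1}(k!)^s$ for all $k\geq 0$. Fix such a function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,+\infty)$.
One is obtained by integrating a bump function given by \cite[Theorem 1.3.5]{H}.

\begin{proposition}\label{p:lin}
Let $0<\eta<1/2$. There exist a separable Hilbert space $\bY$, a compact one-to-one operator $A_0\ge0$ on $\bY$,
an operator $N$ with $\|N\|=1$, a time $T\in(0,1)$, and an operator-valued function $\cR$ on $\R$, with the following properties.
The function $\cR$ is Gevrey of all orders, is supported in $[0,T]$, and satisfies $\|\cR\|+\|\cR'\|\le\eta$. The equation
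\begin{equation}\label{lineq}
(A_0y)'=-y+(2\eta N+\cR(t))y
\end{equation}
has a continuous weak solution on $(0,+\infty)$ with $0<|y(t)|\le1$ for $t<T$ and $y(t)=0$ for $t\ge T$.
\end{proposition}

\begin{proof}
1. (\emph{The modes}). Let $q=1+\eta/4$. For $j\ge j_0$, with $j_0\geq 2$ large and to be chosen, put
$$
n_j=\lfloor q^j\rfloor,\qquad\tau_j=j^{-2},\qquad\lambda_j=\frac{n_j}{\eta\tau_j},\qquad
t_{j_0}=0,\qquad t_{j+1}=t_j+\tau_j .
$$
Then $T:=\lim t_j<1$. Let $\bY$ have the orthonormal basis $\{e_{j,i}: j\ge j_0,\ 0\le i\le n_j\}$, and define
$$
A_0e_{j,i}=\lambda_j^{-1}e_{j,i},\qquad Ne_{j,i}=e_{j,i+1}\quad(i<n_j),\qquad Ne_{j,n_j}=0 .
$$
With $u_j(t)=t-t_j+\tau_j$, the entire functions
$$
z_j(t)=c_je^{-\lambda_ju_j}\sum_{i=0}^{n_j}\frac{(2\eta\lambda_ju_j)^i}{i!}\,e_{j,i}
$$
solve $A_0z'=-z+2\eta Nz$. Let $w_j$ be the coefficient of $e_{j,n_j}$ in $z_j$. Choose the constants $c_j>0$ so that
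$w_{j_0}(0)=1$ and $w_j(t_j)=w_{j-1}(t_j)$ for $j>j_0$. Then
\begin{equation}\label{wj}
w_j(t)=w_j(t_j)\,e^{-\lambda_j(t-t_j)}\,(u_j/\tau_j)^{n_j}.
\end{equation}
If $t$ is complex and $|u_j|\ge\tau_j/2$, then $|2\eta\lambda_ju_j|\ge n_j$. The last coordinate of $z_j$ is then the largest, so
\begin{equation}\label{zw}
|z_j|\le\sqrt{n_j+1}\,|w_j|\qquad\text{when }|u_j|\ge\tau_j/2 .
\end{equation}

\medskip
2. (\emph{Crossing of consecutive modes}). For $j>j_0$ and $t=t_j+\tau_j\zeta$ with $|\zeta|\le\frac12$, formula \eqref{wj} gives
$w_j/w_{j-1}=\exp(n_{j-1}\psi_j(\zeta))$, where
$$
\psi_j(\zeta)=-\frac\zeta\eta\Big(\frac{n_j}{n_{j-1}}-\frac{\tau_j}{\tau_{j-1}}\Big)
+\frac{n_j}{n_{j-1}}\log(1+\zeta)-\log\Big(1+\frac{\tau_j\zeta}{2\tau_{j-1}}\Big).
$$
As $j\to\infty$, these functions converge uniformly on $|\zeta|\le\frac12$ to
$$
\psi(\zeta)=-\zeta/4+q\log(1+\zeta)-\log(1+\zeta/2).
$$
We have $\psi(0)=0$ and $\psi'(0)=q-3/4>0$. Hence there are $r\in(0,\frac18)$ and $c>0$ such that, for all large $j$,
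$$
\pm\operatorname{Re}\psi_j(\zeta)\ge c\qquad\text{whenever }\operatorname{dist}\big(\zeta,\pm[r,2r]\big)\le r/2 .
$$
Take $j_0$ so large that this holds for all $j>j_0$. The intervals $I_j^\pm=t_j\pm\tau_j[r,2r]$, $j>j_0$, are disjoint
and lie in $(0,T)$. By \eqref{zw}, on the complex $(r\tau_j/2)$-neighborhoods of $I_j^-$ and $I_j^+$ respectively,
\begin{equation}\label{small}
|z_j/w_{j-1}|\le\sqrt{n_j+1}\,e^{-cn_{j-1}}\qquad\text{and}\qquad|z_{j-1}/w_j|\le\sqrt{n_j+1}\,e^{-cn_{j-1}}.
\end{equation}

\medskip
3. (\emph{The solution}). Define
$$
\chi_j(t)=\chi\Big(3+\frac{t-t_j}{r\tau_j}\Big)\,\chi\Big(3-\frac{t-t_{j+1}}{r\tau_{j+1}}\Big),
$$
omitting the first factor if $j=j_0$. Thus $\chi_j$ rises from $0$ to $1$ on $I_j^-$ and returns to $0$ on $I_{j+1}^+$.
Set $y=\sum_j\chi_jz_j$ on $[0,T)$, and $y=0$ on $[T,+\infty)$. At each $t<T$ at most two terms are nonzero, and one of the
cutoffs equals $1$. In particular $y(t)\neq0$.

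By \eqref{wj}, $w_j$ is decreasing where $u_j\ge\tau_j/2$, and
$$
w_{j+1}(t_{j+1})=(2e^{-1/\eta})^{n_j}w_j(t_j)\le e^{-n_j}w_j(t_j).
$$
So for $j\ge j_0+2$ and $t$ in the support of $\chi_j$, step 2 gives
$$
w_j(t)\le w_j(t_j-2r\tau_j)\le w_{j-1}(t_j-2r\tau_j)\le w_{j-1}(t_{j-1})\le e^{-n_{j-2}}.
$$
With \eqref{zw}, this shows that $y(t)\to0$ as $t\to T^-$. Thus $y$ is continuous and bounded.

\medskip
4. (\emph{The coupling}). For $h\in\bY$ and $j>j_0$, let
$$
\cR(t)h=
\begin{cases}
\lambda_j^{-1}\chi_j'\,\jap{h,e_{j-1,n_{j-1}}}\,z_j/w_{j-1},& t\in I_j^-,\\[2pt]
\lambda_{j-1}^{-1}\chi_{j-1}'\,\jap{h,e_{j,n_j}}\,z_{j-1}/w_j,& t\in I_j^+,
\end{cases}
$$
and let $\cR=0$ elsewhere. Since $\chi_{j-1}=1$ on $I_j^-$ and $\chi_j=1$ on $I_j^+$, we have
$\cR y=\sum_j\lambda_j^{-1}\chi_j'z_j$. So \eqref{lineq} holds classically for $t\ne T$.

Let $s>1$. By \eqref{small}, Cauchy's estimates, and Leibniz' rule,
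$$
\|\cR^{(k)}\|\le C_s^{k+1}(k!)^s\,j^{2k+2}\sqrt{n_j+1}\,e^{-cn_{j-1}}\qquad\text{on }I_j^\pm .
$$
For any $\theta>0$, the inequality $p^k\le k!\,e^p$ with $p=j^{2/\theta}$ gives $j^{2k}\le(k!)^\theta\exp(\theta j^{2/\theta})$.
As $n_j$ grows geometrically, we conclude that
$$
\|\cR^{(k)}\|\le C_{s,\theta}^{k+1}(k!)^{s+\theta}e^{-cn_{j-1}/2}\qquad\text{on }I_j^\pm,
$$
with constants independent of $j$ and $j_0$. All derivatives of $\cR$ therefore tend to $0$ at $T$, and $\cR$ is Gevrey of all
orders on $\R$. Also $\|\cR\|+\|\cR'\|\le\eta$ once $j_0$ is large.

Finally, $A_0y$ is continuous and has a bounded derivative away from $T$, so it is Lipschitz.
Hence $y$ is a weak solution on $(0,+\infty)$. Multiplying by a constant, we obtain $|y|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqthm}(b)]
We make \eqref{lineq} autonomous by adding a variable that records the time. Let $\bH=\R\oplus\bY$ and $A=1\oplus A_0$.
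Put $\widetilde\cR(p)=\cR(-\log p)$ for $p>0$, and $\widetilde\cR(p)=0$ for $p\le0$. This function is supported in $[e^{-1},1]$.
Define
$$
\cG(p,h)=\Big(0,\ 2\eta Nh+\big(1-\chi(|h|^2)\big)\widetilde\cR(p)h\Big).
$$
The nonlinear term has bounded support, and Gevrey classes are closed under products and composition.
So $\cG$ satisfies the stated Gevrey bounds. Moreover $\cG(0)=0$, and $\|D\cG\|\le C\eta$ with $C$ depending only on $\chi$.
Choose $\eta\le\eps/C$.

Since $|y|\le1$, both $x_1=(e^{-t},0)$ and $x_2=(e^{-t},y(t))$ solve \eqref{maineq}. They are bounded by $2$, and they
agree exactly for $t\ge T$. Now replace $x_i$ by $(\eps/2)x_i$, and $\cG$ by $(\eps/2)\cG(2\,\cdot/\eps)$.
This leaves $\sup\|D\cG\|$ unchanged and makes the solutions bounded by $\eps$.
\end{proof}

\section{Applications to Boltzmann's equation}\label{s:boltz}

Planar shock and boundary layers in a gas of hard spheres are solutions of
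\begin{equation}\label{Boltz}
\xi_1\partial_zf=Q(f,f),\qquad z\in I,\quad\xi\in\R^3 .
\end{equation}
Here $Q(f,g)=Q^+(f,g)-f\nu_g$, with
$$
Q^+(f,g)(\xi)=\int_{\R^3\times S^2}|\xi-\xi_*|f(\xi')g(\xi_*')\,d\xi_*\,d\sigma,\qquad
\nu_g(\xi)=4\pi\int_{\R^3}|\xi-\xi_*|g(\xi_*)\,d\xi_*,
$$
and $\xi',\xi_*'=\frac12(\xi+\xi_*)\pm\frac12|\xi-\xi_*|\sigma$.
Fix any Maxwellian $M(\xi)=ae^{-b|\xi-\bar\xi|^2}$, $a,b>0$. It serves only as a weight, and $f$ need not be close to it.
With $\jap\xi=(1+|\xi|^2)^{1/2}$, set
$$
|f|_0^2=\int f^2M^{-1}\,d\xi,\qquad |f|_\bH^2=\int\jap\xi f^2M^{-1}\,d\xi,
$$
and let $\bH$ be the Hilbert space defined by the second norm. Up to a change of dependent variable, this is the space used
in \cite{MZ,PZ1,NZ}. Equation \eqref{Boltz} has the form \eqref{maineq}, with
$$
t=z,\qquad A=\xi_1/\jap\xi,\qquad F(f)=-\jap\xi^{-1}Q(f,f).
$$

\begin{theorem}\label{boltzthm}
Let $I$ be an open interval, and let $f\in L^\infty_{loc}(I,\bH)$ be a nonnegative distributional solution of \eqref{Boltz}.
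Then $f:I\to\bH$ is real analytic. If $f\in L^\infty(I,\bH)$, then
\begin{equation}\label{Best}
|\partial_z^kf(z)|_\bH\le C^{k+1}\,k!\,\min\big(1,\operatorname{dist}(z,\partial I)\big)^{-k}\qquad(k\ge0),
\end{equation}
where $C$ depends only on $M$, $\|f\|_{L^\infty(I,\bH)}$, and the constant momentum flux $P=\int\xi_1^2f\,d\xi$.
Two solutions as above that agree at one point of $I$ agree on all of $I$.
\end{theorem}

The key point is \eqref{H1}. At a Maxwellian, the linearized collision operator is a multiplication operator plus a compact one
\cite{Gr}. We need a substitute that is uniform on bounded subsets of $\bH$. It comes from the following bounds,
proved in Appendix \ref{s:gain}. With $S=\{|\xi_1|\le\eta\}$ and $\eta>0$,
\begin{equation}\label{gain}
|Q^+(f,g)|_0\le C|f|_0|g|_0,\qquad |1_SQ^+(f,g)|_0\le C\sqrt\eta\,|f|_\bH|g|_\bH .
\end{equation}
Here and in the rest of this section, $C$ depends only on $M$.

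\begin{lemma}\label{l:garding}
The map $F$ is a bounded quadratic map on $\bH$. For any $R,\nu_0>0$, hypotheses \eqref{H1}--\eqref{H2} hold with
$\delta=\nu_0/2$ and $m_k\equiv1$ on the closed convex set
$$
\Omega=\{f\in\bH:\ |f|_\bH\le R,\ \ \nu_f(\xi)\ge\nu_0\jap\xi\ \text{ for all }\xi\}.
$$
The constants $K$ and $\Lambda$ depend only on $M$, $R$, and $\nu_0$.
\end{lemma}

\begin{proof}
Since $|\xi-\xi_*|\le\jap\xi\jap{\xi_*}$, we have
\begin{equation}\label{nu}
|\nu_g(\xi)|\le4\pi\jap\xi\int\jap{\xi_*}|g(\xi_*)|\,d\xi_*\le C\jap\xi\,|g|_0 .
\end{equation}
Together with \eqref{gain}, this gives $|\jap\xi^{-1}Q(f,g)|_\bH\le C|f|_\bH|g|_\bH$, and hence \eqref{H2}.

For $f\in\Omega$ and $h\in\bH$,
\begin{equation}\label{form}
\jap{DF(f)h,h}=\int\frac{\nu_fh^2}M+\int\frac{f\nu_hh}M-\int\frac{\big(Q^+(f,h)+Q^+(h,f)\big)h}M .
\end{equation}
The first term is at least $\nu_0|h|_\bH^2$. Outside the slab $S$, the function $h$ is controlled by $Ah$:
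$$
|1_{S^c}h|_0^2\le\eta^{-1}\int|\xi_1|h^2M^{-1}\le\eta^{-1}|Ah|_\bH|h|_\bH .
$$
Put $X=\eta^{1/2}|h|_\bH+\eta^{-1/2}|Ah|_\bH^{1/2}|h|_\bH^{1/2}$. Split the last integral in \eqref{form} over $S$ and $S^c$.
By \eqref{gain}, its absolute value is at most $CR|h|_\bH X$.
Split the integral in \eqref{nu} in the same way. Since $\int_S\jap\xi^2M\le C\eta$, we get $|\nu_h|\le C\jap\xi X$.
So the second term in \eqref{form} is also at most $CR|h|_\bH X$ in absolute value. Altogether,
$$
\jap{DF(f)h,h}\ge\big(\nu_0-CR\eta^{1/2}\big)|h|_\bH^2-CR\eta^{-1/2}|Ah|_\bH^{1/2}|h|_\bH^{3/2}.
$$
Choose $\eta$ with $CR\eta^{1/2}=\nu_0/4$. By Young's inequality, the last term is at most
$(\nu_0/4)|h|_\bH^2+\Lambda|Ah|_\bH^2$ for a suitable $\Lambda$. This is \eqref{H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boltzthm}]
Passing to subintervals, we may suppose that $|f(z)|_\bH\le R$ for almost every $z$. Then $(Af)'=-F(f)\in L^\infty(I,\bH)$,
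so $f$ is a weak solution. Take the inner product of the equation with $\xi_1M\in\bH$.
Since $\int\xi_1Q(f,f)\,d\xi=0$, we find that $P$ is constant. If $P=0$ then $f=0$, so assume $P>0$.

We claim that $f(z)$ lies in the set $\Omega$ of Lemma \ref{l:garding}, with $\nu_0$ depending only on $M$, $R$, and $P$.
By the Cauchy--Schwarz inequality,
$$
P^2\le\Big(\int f\Big)\Big(\int\xi_1^4f\Big)\le CR\int f,
$$
so $\int f\ge\rho:=P^2/(CR)$. The integral of $f$ over any ball of radius $r$ is at most $CRr^{3/2}$.
Choosing $r$ so that this equals $\rho/2$, we get $\nu_f\ge2\pi r\rho$ everywhere.
Also $\nu_f(\xi)\ge4\pi(\rho|\xi|-CR)$. These two bounds prove the claim.

Now apply Theorem \ref{mainthm}(a), with $\ell$ the smallest of $1$, $\frac12\operatorname{dist}(z,\partial I)$, and
$(\delta/(8\Lambda K^2))^{1/2}$. Since $E\le CR^2$, this gives \eqref{Best}, and analyticity follows from Taylor's formula.

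Finally, let two solutions agree at a point. They have the same flux $P$. If $P=0$, both vanish. Otherwise, on each compact
subinterval they take values in a common set $\Omega$, and Theorem \ref{uniqthm}(a) applies.
\end{proof}

Thus every nonnegative shock profile in $L^\infty(\R,\bH)$ extends holomorphically to a strip about the real $z$-axis,
and is determined by its tail. Comparison with constant solutions also shows that a nonconstant layer is not equal to a
Maxwellian at any interior point.

\section{Discussion and open problems}\label{s:disc}

Theorem \ref{uniqthm} locates the threshold for backward uniqueness on the Gevrey scale, but not among all sequences $(m_k)$.
It is natural to ask whether a counterexample exists whenever $\sum m_k/(k\,m_{k+1})<+\infty$.
Our construction uses cutoffs with disjoint transition intervals, and we do not know how to extend it to all such sequences.

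Our results are about solutions that are given. They do not address the existence of large-amplitude Boltzmann shocks,
or the construction of a full $L^\infty$ stable manifold, discussed in \cite{NZ,PZ3}. They do show that a tail on the
$H^1$ stable manifold of \cite{PZ1} has at most one backward extension in the class of Theorem \ref{boltzthm}.
The question left for shocks is whether that extension exists for all $z$ and reaches a second equilibrium.

\appendix
\section{Estimates for the gain term}\label{s:gain}

The argument is a variant of the Cauchy--Schwarz estimate for the collision operator used in \cite{GPS}.

\begin{lemma}
The bounds \eqref{gain} hold, with $C$ depending only on $M$.
\end{lemma}

\begin{proof}
Write $f=M^{1/2}u$ and $g=M^{1/2}v$. Since $M(\xi')M(\xi_*')=M(\xi)M(\xi_*)$,
$$
M^{-1/2}Q^+(f,g)(\xi)=\int|\xi-\xi_*|\,M(\xi_*)^{1/2}u(\xi')v(\xi_*')\,d\xi_*\,d\sigma .
$$
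As $M^{1/2}$ is integrable, the Cauchy--Schwarz inequality bounds the square of this expression by
$$
C\int|\xi-\xi_*|^2M(\xi_*)^{1/2}u(\xi')^2v(\xi_*')^2\,d\xi_*\,d\sigma .
$$
Integrate over $\xi$ in a measurable set $U$. The standard involution
$(\xi,\xi_*,\sigma)\mapsto(\xi',\xi_*',\frac{\xi-\xi_*}{|\xi-\xi_*|})$ preserves both $d\xi\,d\xi_*\,d\sigma$ and $|\xi-\xi_*|$.
It gives
$$
|1_UQ^+(f,g)|_0^2\le C\int u(\xi)^2v(\xi_*)^2\,W_U\,d\xi\,d\xi_*,\qquad
W_U:=|\xi-\xi_*|^2\int_{S^2}1_U(\xi')M(\xi_*')^{1/2}\,d\sigma .
$$
As $\sigma$ varies, each of $\xi'$ and $\xi_*'$ traces the sphere $\Sigma$ with diameter $[\xi,\xi_*]$,
with area element $\frac14|\xi-\xi_*|^2d\sigma$.

The part of any sphere inside a ball of radius $r$ has area at most $4\pi r^2$. Summing over unit shells centered at $\bar\xi$,
we see that the integral of $M^{1/2}$ over $\Sigma$ is bounded independently of $\Sigma$. So $W_{\R^3}\le C$, which is the first bound.

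By Archimedes' theorem, the part of $\Sigma$ in the slab $S=\{|\xi_1|\le\eta\}$ has area at most $2\pi\eta|\xi-\xi_*|$.
So $W_S\le C\eta\jap\xi\jap{\xi_*}$, which is the second bound.
\end{proof}

\end{document}
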